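\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\rmd}{{\mathrm d}}
\newcommand{\rme}{{\mathrm e}}
\newcommand{\rmi}{{\mathrm i}}
\newcommand{\Or}{{\mathrm O}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\erf}{\mathop{\rm erf}}
\begin{document}

\title{Poisson statistics for long rectangles and the\\ star graph laws for \v{S}eba billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the lowest $\ell^{1+o(1)}$ levels of a rectangular billiard of
aspect ratio $\ell$ have Poisson local statistics as $\ell$ and the number of
open transverse modes tend to infinity. There is no arithmetic condition on
$\ell$ and no average over shapes. In the same regime we find the limit of the
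spectral determinant of a strongly coupled point scatterer at an arbitrary
position. This gives the limiting level spacing law of the \v{S}eba billiard and,
for a scatterer at a corner, the densities that Keating, Marklof and Winn obtained
for star graphs. For rectangles of every shape we show that their conjectured
Cauchy law holds, and that their conjectured law for the eigenfunction
coefficients, averaged over the coefficient, does not. Poisson statistics for a
rectangle of fixed shape are not proved here.
\end{abstract}

\section{Introduction}

Berry and Tabor \cite{BT} conjectured that the levels of a typical integrable
system look locally like a Poisson process. For flat tori the pair correlation is
known in many cases \cite{Sar,EMM,KiMW}, and the triple correlation is known on
average \cite{ABR}. The full Poisson law has been obtained for lattice point
models with infinitely many random parameters \cite{Maj}. For rectangles the
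existence of a spacing distribution is open.

Adding a point scatterer to a rectangle gives the \v{S}eba billiard \cite{Seb}.
Its spectral statistics were computed in \cite{BGS}, and compared with those of
star graphs in \cite{BBK}, under the assumption that the unperturbed levels are
Poissonian. Keating, Marklof and Winn \cite{KMW} determined three value
distributions for large star graphs: those of the spectral determinant, of its
derivative at the eigenvalues, and of the eigenfunction amplitudes. They
conjectured that these carry over to \v{S}eba billiards. Unconditional results on
point scatterers include the comparison of new and old spacings at weak coupling
\cite{RU}, non-Gaussian behaviour of eigenfunctions \cite{KU}, and an arithmetic
spacing law on the cubic three-torus \cite{Lut}.

Our purpose is to prove the Poisson law, and the star graph laws that depend on it,
for individual billiards in one definite regime. This is the regime of a long
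rectangle with many open transverse modes.

Consider $[0,\pi\ell]\times[0,\pi]$, $\ell\ge1$, with Neumann or Dirichlet
conditions. Its levels are
\[
\lambda_{mn}=m^2+n^2/\ell^2 ,
\]
where $m,n\ge0$ in the first case and $m,n\ge1$ in the second. Their mean density is
$D/\pi$, with $D:=\pi^2\ell/4$. Place the scatterer at $(\pi\ell s,\pi t)$, where
$s,t\in[0,1]$ are fixed, and $s,t\in(0,1)$ in the Dirichlet case. With the upper
sign for Neumann conditions, set
\[
u_m:=1\pm\cos2\pi mt,\qquad v_n:=1\pm\cos2\pi ns,\qquad
w_{mn}:=\epsilon_m\epsilon_n\frac{u_mv_n}{\bar u\,\bar v}.
\]
Here $\bar u,\bar v\in\{1,2\}$ are the mean values of the two sequences,
$\epsilon_0=\frac12$, and $\epsilon_j=1$ for $j\ge1$. The weight $w_{mn}$ is
proportional to the square of the normalised eigenfunction at the scatterer. We
call a level \emph{coupled} if $w_{mn}>0$.

Let $u,v$ be independent random variables with the limiting distributions of
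$(u_m)$ and $(v_n)$, and put $w:=uv/\bar u\bar v$ and $\varrho:={\mathbb P}(w>0)$.
Then $0\le w\le4$ and $\E w=1$. The example treated in \cite{KMW} is the Neumann
rectangle with $s=t=0$. We call it the \emph{corner scatterer}; it has $w\equiv1$.

We work in an energy window $W=[X,X+\Delta]$. The \emph{spectral determinant} is
\begin{equation}\label{Z}
Z(E):=\frac1D\sum_{m,n}w_{mn}\left(\frac1{\lambda_{mn}-E}-\frac1{\lambda_{mn}+X}\right).
\end{equation}
The nontrivial point interactions are labelled by $\kappa\in\R$, and their new
eigenvalues are the roots $E_j$ of $Z(E)=\kappa$ \cite{CdV}. We number these in
increasing order. The remaining eigenvalues are unperturbed levels. Keeping
$\kappa$ fixed as $X\to\infty$ is the strong coupling regime of \cite{BGS}. Write
\begin{equation}\label{coef}
Y_j:=\frac{Z'(E_j)}D,\qquad
C_j(\lambda_{mn}):=\frac{w_{mn}}{D^2(\lambda_{mn}-E_j)^2\,Y_j}.
\end{equation}
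The numbers $C_j(\lambda_{mn})$ are the squared coefficients of the $j^{\rm th}$
normalised new eigenfunction in the unperturbed basis.

By the \emph{long rectangle limit} we mean any sequence of triples
$(\ell,X,\Delta)$ with
\begin{equation}\label{L}
\Delta\to\infty,\qquad \Delta/X\to0,\qquad \log X/\log\ell\to0 .
\end{equation}
Our first result concerns the rectangle without a scatterer.

\begin{theorem}\label{t1}
Let $E$ be uniform in $W$. In the limit \eqref{L}, the points
$D(\lambda_{mn}-E)/\pi$ converge in distribution to a Poisson process of unit
intensity. The distribution of the gaps between consecutive levels in $W$, in
units of $\pi/D$, converges to $\rme^{-x}\rmd x$. Both statements also hold with
$[0,X]$ in place of $W$.
\end{theorem}

The sequence in \eqref{L} is arbitrary. So for each $\varepsilon>0$ there is an
$A$ such that, whenever $X\ge A$ and $\ell\ge X^A$, the gap distribution function
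of the levels below $X$ is uniformly within $\varepsilon$ of $1-\rme^{-x}$. This
includes integer $\ell$, for which the spectrum is highly degenerate at much
larger energies.

Let $(p_j)$ be a Poisson process of intensity $1/\pi$, let $(w_j)$ be independent
copies of $w$, and define
\[
Z_\infty(z):=\lim_{R\to\infty}\sum_{|p_j|\le R}\frac{w_j}{p_j-z}.
\]
The limit exists almost surely, since $\sum_{|p_j|\le R}w_jp_j/(1+p_j^2)$ is an
$L^2$-bounded martingale and the rest of the sum converges absolutely. Its law is
invariant under real translations. For $w\equiv1$ the roots of $Z_\infty=\kappa$
form the model spectrum studied in \cite{BGS}.

\begin{theorem}\label{t2}
Let $E$ be uniform in $W$. In the limit \eqref{L}, the function
$z\mapsto Z(E+z/D)$ and the marked points $(D(\lambda_{mn}-E),w_{mn})$ with
$w_{mn}>0$ converge jointly in distribution to $Z_\infty$ and the marked points
$(p_j,w_j)$ with $w_j>0$. The functions converge in the topology of locally
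uniform convergence on the upper half-plane.
\end{theorem}

To describe the derivative at the eigenvalues, let
\[
M(\xi):=\frac2{\sqrt\pi}\rme^{-\xi^2/4}+\xi\erf(\xi/2),
\]
and set
\[
M_w(\xi):=\E\big[\sqrt w\,M(\sqrt w\,\xi)\big],\qquad
q_w(\xi):=\frac{\E\big[\sqrt w\,\rme^{-w\xi^2/4}\big]}{2\sqrt\pi\,\varrho}.
\]

\begin{theorem}\label{t3}
Fix $\kappa$ and choose $E_j$ uniformly among the roots in $W$. In the limit
\eqref{L}, the pair $(D(E_{j+1}-E_j),Y_j)$ converges in distribution. The limit is
the Palm law of the following gap and of the value $Y$ of $Z_\infty'$ at a root of
$Z_\infty=\kappa$. For $\beta>0$,
\begin{equation}\label{lap}
\E\,\rme^{-\beta Y}=\int_{-\infty}^\infty
\exp\Big(-\sqrt\beta\,\big(M_w(\xi)+\rmi\kappa\xi\big)\Big)\,q_w(\xi)\,\rmd\xi .
\end{equation}
For the corner scatterer with $\kappa=0$, the density of $Y$ is
\begin{equation}\label{P}
P(y)=\frac1{4\pi y^{3/2}}\int_{-\infty}^\infty
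\exp\left(-\frac{\xi^2}4-\frac{M(\xi)^2}{4y}\right)M(\xi)\,\rmd\xi,\qquad y>0.
\end{equation}
\end{theorem}

This is the star graph density of \cite[Theorem 4]{KMW}, with bond length $\bar L=1$.

Turning to eigenfunctions, let $A_j(m):=\sum_nC_j(\lambda_{mn})$ be the mass in the
$m^{\rm th}$ transverse mode. Let $F(x):=\rme^{-x^2}\int_0^x\rme^{y^2}\rmd y$ be
Dawson's integral.

\begin{theorem}\label{t4}
Take the corner scatterer with $\kappa=0$, and choose $E_j$ uniformly among the
roots in $W$. Let $1\le m_0\le\sqrt X/2$, and let $\lambda_*$ be a level with
$m,n\ge1$ and $\lambda_*=X+\Delta/2+o(\Delta)$. In the limit \eqref{L},
\[
\frac{\pi^2}2(E_j-m_0^2)\,A_j(m_0)\ \Longrightarrow\ \frac2{Y\sin^2\phi},\qquad
\frac{2D^2\Delta^2}{\pi^2}\,C_j(\lambda_*)\ \Longrightarrow\ \frac2{Y\phi^2}.
\]
Here $Y$ has density $P$, and $\phi$ is independent of $Y$ and uniform in
$[-\frac\pi2,\frac\pi2]$. The first limit has density
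\begin{equation}\label{Q}
Q(\eta)=\frac1{\pi^2\eta}\int_{-\infty}^\infty
\rme^{-\xi^2/4}F\big(\sqrt{\eta/8}\,M(\xi)\big)\,\rmd\xi,\qquad\eta>0.
\end{equation}
\end{theorem}

Formula \eqref{Q} is the density of \cite[Theorem 6]{KMW} with $\bar L=1$,
rewritten in terms of $F$. In \cite[\S7]{KMW} it was proposed as the law of a single
coefficient, normalised as in our second limit. Since $\phi^2>\sin^2\phi$ almost
surely, that limit is different. The law $Q$ belongs to a whole transverse mode.

The last two theorems need no assumption on the aspect ratio. In them $\ell\ge1$
may be fixed or may vary arbitrarily, and
\begin{equation}\label{H}
X\to\infty,\qquad \Delta/\sqrt X\to\infty,\qquad\Delta/X\to0 .
\end{equation}

\begin{theorem}\label{t5}
In the limit \eqref{H}, for every $y\in\R$,
\[
\frac1\Delta\,{\rm meas}\{E\in W:Z(E)<y\}\to\frac1\pi\int_{-\infty}^y\frac{\rmd x}{1+x^2}.
\]
\end{theorem}

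\begin{theorem}\label{t6}
Take the corner scatterer with any coupling. Choose a root $E_j\in W$ according to
any probability distribution. Then choose $\lambda$ uniformly among the levels,
counted with multiplicity, that satisfy $|\lambda-E_j|\le\Delta$. In the limit
\eqref{H} there are no normalising constants $c>0$ for which the law of
$c\,C_j(\lambda)$ converges to $Q(\eta)\rmd\eta$.
\end{theorem}

The treatment of $Z$ as a random Herglotz function, and the argument for
Theorem \ref{t5}, follow Aizenman and Warzel \cite{AW}. Our moment method needs a
subpolynomial number of oscillating terms, as does that of Hughes and Rudnick for
thin annuli \cite{HR}. Bounding one of several derivatives of a phase from below by
a Vandermonde argument is also a known device; see for instance \cite{TY}.

We prove Theorem \ref{t5} in section \ref{s2}. Section \ref{s3} contains the
equidistribution estimate, and section \ref{s4} applies it to prove Theorems
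\ref{t1} and \ref{t2}. Theorem \ref{t3} is proved in section \ref{s5}, and Theorems
\ref{t4} and \ref{t6} in section \ref{s6}. Section \ref{s7} explains the link with
star graphs and the limits of the method. Throughout, $e(x):=\rme^{2\pi\rmi x}$.
Constants may depend on $s$ and $t$, on the order of a moment, and on fixed complex
spectral parameters.

\section{The value distribution of $Z(E)$ for an arbitrary rectangle}\label{s2}

\begin{lemma}\label{weyl}
Uniformly for $\ell\ge1$ and $\lambda\ge0$,
\[
\sum_{\lambda_{mn}\le\lambda}w_{mn}=\frac{D\lambda}\pi+\Or\big(\ell(1+\sqrt\lambda)\big).
\]
The same formula holds for the number of levels up to $\lambda$.
\end{lemma}
\begin{proof}
The sequences $\epsilon_nv_n/\bar v-1$ and $\epsilon_mu_m/\bar u-1$ have bounded
partial sums. Summing over $n$ gives
$\sum_{m^2\le\lambda}(\epsilon_mu_m/\bar u)\big(\ell\sqrt{\lambda-m^2}+\Or(1)\big)$.
Partial summation in $m$ and comparison with an integral give the result. The
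unweighted count is obtained in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Let $\eta:=(\Delta\sqrt X)^{1/2}$ and $z=E+\rmi\eta$ with $E\in W$. Integrating by
parts in \eqref{Z} and using Lemma \ref{weyl}, we find
\[
Z(z)=\frac1\pi\log\frac X{-z}+\Or\Big(\frac{\sqrt X}\eta\Big)=\rmi+o(1).
\]
For $\zeta>0$ the function $\rme^{\rmi\zeta Z}$ is holomorphic and bounded by $1$ in
the upper half-plane. It is therefore the Poisson integral of its boundary values.
As $\eta/\Delta\to0$, convolution with the Poisson kernel at height $\eta$ changes
the indicator of $W$ by $o(\Delta)$ in $L^1$. Hence
\[
\frac1\Delta\int_W\rme^{\rmi\zeta Z(E)}\rmd E
=\frac1\Delta\int_W\rme^{\rmi\zeta Z(E+\rmi\eta)}\rmd E+o(1)\to\rme^{-\zeta}.
\]
Negative $\zeta$ follows by conjugation, and $\rme^{-|\zeta|}$ is the Cauchy
characteristic function.
\end{proof}

\section{Equidistribution of the phases of the transverse modes}\label{s3}

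The longitudinal wavenumber of mode $m$ is $k_m=k_m(E):=\sqrt{E-m^2}$, taken in the
closed first quadrant. The mode is \emph{open} if $m^2<E$. The next lemma shows that
any bounded number of the phases $\ell k_m$ are nearly independent modulo one.

\begin{lemma}\label{vdc}
Fix $r\ge1$ and $h_0>0$, and let $X,\ell\ge1$. Let $I\subset[0,2X]$ be an interval,
and let $m_1,\dots,m_r\ge0$ be distinct integers with $m_i^2+1\le E$ on $I$. If
$h_1,\dots,h_r$ are real and $H:=\max|h_i|\ge h_0$, then
\[
\Big|\int_Ie\Big(\ell\sum_{i=1}^rh_ik_{m_i}(E)\Big)\rmd E\Big|
\le C(r,h_0)\,X^{4r+1}\ell^{-1/r}.
\]
\end{lemma}
\begin{proof}
Put $\varphi:=\sum h_ik_{m_i}$ and $x_i:=k_{m_i}^{-2}\in(0,1]$. For $j\ge1$,
\[
\varphi^{(j)}=\gamma_j\sum_i\frac{h_i}{k_{m_i}}\,x_i^{j-1},
\]
where $\gamma_j\ne0$ depends only on $j$. In particular $\varphi^{(j)}=\Or(H)$ for
$1\le j\le r+1$.

We may assume $|h_1|=H$. The polynomial $p(x):=\prod_{i\ge2}(x-x_i)$ has bounded
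coefficients. So
\[
\frac{h_1}{k_{m_1}}p(x_1)=\sum_i\frac{h_i}{k_{m_i}}p(x_i)
\]
is a linear combination of $\varphi',\dots,\varphi^{(r)}$ with bounded coefficients.
Since $|x_i-x_{i'}|\ge(2X)^{-2}$ for $i\ne i'$, we obtain
$\max_{1\le j\le r}|\varphi^{(j)}|\ge cHX^{-2r}$ at every point of $I$.

Divide $I$ into $\Or(X^{2r+1})$ intervals of length at most $c'X^{-2r}$. If $c'$ is
small, then on each of them there is a single $j\le r$ with
$|\varphi^{(j)}|\ge\frac12cHX^{-2r}$. If $j\ge2$, van der Corput's lemma
\cite[Ch.~VIII, Prop.~2]{St} bounds the integral over that interval by
$C(\ell HX^{-2r})^{-1/j}$. If $j=1$, integration by parts and $\varphi''=\Or(H)$
bound it by $CX^{2r}/(\ell H)$. Both bounds are $\Or(X^{2r}\ell^{-1/r})$.
\end{proof}

\section{The spectral determinant in the long rectangle limit}\label{s4}

We assume \eqref{L} in this section. In particular $X^C\ell^{-c}\to0$ for all fixed
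$C,c>0$.

\subsection{Summation along the rectangle}

The Fourier series of $\cos\pi(1-2s)\theta$ on $0\le s\le1$ gives, with symmetric
summation,
\begin{equation}\label{f}
f(\theta):=\sum_{n\in\Z}\frac{v_n}{n-\theta}
=-\pi\frac{\cos\pi\theta\pm\cos\pi(1-2s)\theta}{\sin\pi\theta}
=\rmi\pi\frac{1+e(\theta)\pm e(s\theta)\pm e((1-s)\theta)}{1-e(\theta)}.
\end{equation}
Thus, for ${\rm Im}\,\theta>0$,
\begin{equation}\label{g}
g(\theta):=\frac{f(\theta)}{\bar v}-\rmi\pi=\sum_{h\in\Lambda}c_he(h\theta),\qquad
\Lambda:=\big(\Z+\{0,s,-s\}\big)\cap(0,\infty),
\end{equation}
with bounded coefficients $c_h$. We extend $g$ to the lower half-plane by
$g(\bar\theta)=\overline{g(\theta)}$. Put
\[
a_m:=\frac{\pi^2k_m}2,\qquad b_m:=\frac{\epsilon_mu_m}{\bar u\,a_m}.
\]
We have $\lambda_{mn}-E=(n^2-\theta^2)/\ell^2$ with $\theta=\ell k_m$, and
$\sum_{n\ge0}\epsilon_nv_n/(n^2-\theta^2)=f(\theta)/2\theta$. Therefore
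\begin{equation}\label{chan}
\frac1D\sum_n\frac{w_{mn}}{\lambda_{mn}-E}=\frac{b_m}{\bar v}f(\ell k_m).
\end{equation}

Let $K:=\Delta^{1/4}$, and let $W_0$ be the set of $E\in W$ such that $|E-m^2|\ge K$
for all $m$. It is a union of $\Or(\sqrt X)$ intervals. Its complement in $W$ has
measure $\Or(K+K\Delta/\sqrt X)=o(\Delta)$. For $E\in W_0$ and non-real $z$ define
\[
S(z):=\sum_{m^2<E}b_m\,g(\ell k_m+z/a_m).
\]

\begin{lemma}\label{red}
For fixed $j\ge0$ and fixed $z$ with ${\rm Im}\,z>0$, uniformly in $E\in W_0$,
\begin{gather}
\sum_{m^2<E}\Big(\frac{\epsilon_mu_m}{\bar u}\Big)^j\frac1{a_m}
=\frac1\pi\,\E(u/\bar u)^j+o(1),\label{riem}\\
Z(E+z/D)=\rmi+S(z)+o(1).\label{ZS}
\end{gather}
\end{lemma}
\begin{proof}
The sequence $u_m^j$ is a trigonometric polynomial in $m$, so its deviation from
its mean has bounded partial sums. Over the open modes, $1/k_m$ is increasing and
at most $K^{-1/2}$. Partial summation and comparison with
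$\int_0^{\sqrt E}(E-x^2)^{-1/2}\rmd x=\pi/2$ give \eqref{riem}, with error
$\Or(K^{-1/2}+X^{-1/4})$.

For \eqref{ZS}, apply \eqref{chan} at the energies $E+z/D$ and $-X$, and write
$f/\bar v=\rmi\pi+g$. Consider first the terms containing $g$. For closed modes, and
for all modes at energy $-X$, they are $\Or(\rme^{-c\ell|k_m|})$ and sum to $o(1)$.
For an open mode,
\[
\ell k_m(E+z/D)=\ell k_m(E)+z/a_m+\Or(1/\ell).
\]
The imaginary part is at least $cX^{-1/2}$, so by \eqref{g} both $g$ and $g'$ are
$\Or(X)$ there. The open modes therefore contribute $S(z)+\Or(X^2/\ell)$.

The terms containing $\rmi\pi$ contribute
\[
\frac2\pi\sum_{m\ge0}\frac{\epsilon_mu_m}{\bar u}
\left(\frac\rmi{k_m(E)}-\frac1{\sqrt{m^2+X}}\right)+\Or(\sqrt X/\ell).
\]
Truncate the sum, apply the comparison used for \eqref{riem} to each of its three
monotone pieces, and remove the truncation. Up to $o(1)$ the result is
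\[
\frac2\pi\left(\frac{\rmi\pi}2+\lim_{R\to\infty}\Big[\int_{\sqrt E}^R\frac{\rmd x}{\sqrt{x^2-E}}
-\int_0^R\frac{\rmd x}{\sqrt{x^2+X}}\Big]\right)=\rmi+\frac1\pi\log\frac XE=\rmi+o(1).
\qedhere
\]
\end{proof}

\subsection{Moments}

Fix any sequence of integers $m_0$ with $1\le m_0\le\sqrt X/2$.

\begin{proposition}\label{mom}
Let $r\ge0$, let $z_1,\dots,z_r$ be non-real, and let $h\in\Z$. Let $W'\subset W$ be an
interval whose length is a fixed positive multiple of $\Delta$. Then
\[
\frac1{|W'|}\int_{W'\cap W_0}e(h\ell k_{m_0})\prod_{i=1}^rS(z_i)\,\rmd E
\to\delta_{h0}\;\E\prod_{i=1}^r\big(Z_\infty(z_i)-\E Z_\infty(z_i)\big).
\]
\end{proposition}
\begin{proof}
On each component of $W_0$ the set of open modes is constant. Expand the product
using \eqref{g}. A term is specified by modes $m_1,\dots,m_r$ and frequencies
$h_1,\dots,h_r\in\Lambda$, and has the form
\[
B(E)\,e\Big(\ell\sum_mH_mk_m(E)\Big),\qquad
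|B|+|B'|\le C\prod_i(1+h_i)\rme^{-ch_i/\sqrt X}.
\]
Here $H_m$ is the signed sum of the frequencies attached to mode $m$, including $h$
if $m=m_0$. It lies in $\Z+\{-r,\dots,r\}s$, so it is either zero or bounded away from
zero. At most $r+1$ of the $H_m$ are nonzero.

Call the term \emph{resonant} if every $H_m$ vanishes. To each other term apply
Lemma \ref{vdc}, after an integration by parts to remove $B$. Summing over modes,
frequencies and components of $W_0$ gives a total of
$\Or(X^C\ell^{-1/(r+1)})=o(1)$.

For an almost periodic function of $\theta$, write $\langle\cdot\rangle$ for its mean
value on $\R$. At fixed $E$, the resonant terms sum exactly to the mean of the
integrand when each $\ell k_m$ is replaced by an independent variable $\theta_m$,
averaged with $\langle\cdot\rangle$. We evaluate this mean uniformly in $E\in W_0$.

Let $|\theta-n|\le\frac12$ and let $a$ be large. The middle formula in \eqref{f} shows
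that, uniformly in $n$,
\[
g(\theta+z/a)=\frac{v_n/\bar v}{n-\theta-z/a}+\Or(1).
\]
Consequently $\langle|g(\theta+z/a)|\rangle=\Or(\log a)$ and
$\langle|g(\theta+z/a)|^j\rangle=\Or(a^{j-1})$ for $j\ge2$. The substitution
$p=a(n-\theta)$ gives, for $j\ge2$,
\[
\Big\langle\prod_{i=1}^j\frac{g(\theta+z_i/a)}a\Big\rangle
=\frac{\E(v/\bar v)^j}a\int_{-\infty}^\infty\prod_{i=1}^j\frac1{p-z_i}\,\rmd p
+\Or\Big(\frac{\log a}{a^2}\Big).
\]
Also $\langle g(\theta+z/a)\rangle=0$ by \eqref{g}. So the same formula holds for the
joint cumulant, which differs from the moment by $\Or(a^{-2})$.

Cumulants add over independent modes, and $\min a_m\to\infty$ on $W_0$. By
\eqref{riem}, the joint cumulant of $S(z_1),\dots,S(z_j)$ in the independent model
tends to
\begin{equation}\label{cum}
\frac{\E w^j}\pi\int_{-\infty}^\infty\prod_{i=1}^j\frac1{p-z_i}\,\rmd p\qquad(j\ge2),
\end{equation}
and the first cumulant vanishes. By Campbell's formula, \eqref{cum} is the joint
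cumulant of $Z_\infty(z_1),\dots,Z_\infty(z_j)$. This proves the case $h=0$.

If $h\ne0$, separate mode $m_0$ from each $S(z_i)$. The term in which it is never
selected has mean zero. Every other term is a mean over $\theta_{m_0}$, of size
$\Or(a_{m_0}^{-1}\log a_{m_0})$, times a moment of the remaining modes. That moment
is bounded by the cumulant estimate. These terms tend to zero.
\end{proof}

In the upper half-plane $\E Z_\infty(z)=\rmi$. Moreover $Z_\infty(z)$ has exponential
moments, since $w/(p-z)$ is bounded and square integrable. So its joint moments
determine its finite-dimensional laws. Let $E$ be uniform in $W$ and set
\[
\tau(E):=(E-X)/\Delta,\qquad\vartheta(E):=\ell k_{m_0}(E)\bmod1.
\]
Lemma \ref{red} and Proposition \ref{mom} give
\begin{equation}\label{conv}
\big(Z(E+\cdot\,/D),\tau(E),\vartheta(E)\big)\ \Longrightarrow\ (Z_\infty,\tau,\vartheta),
\end{equation}
where the three limits are independent and $\tau,\vartheta$ are uniform. At first
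this holds for finitely many values of $z$. It extends to the locally uniform
topology because Herglotz functions with bounded value at $\rmi$ form a normal
family.

\subsection{Convergence of the poles}

Convergence of the functions alone would allow poles to merge, or to disappear with
vanishing residue. We exclude both by counting. Let $\mu$ be the counting measure of
the points $D(\lambda_{mn}-E)$ over the coupled levels, with multiplicity. Let
$\mu_\infty$ be the counting measure of the poles of $Z_\infty$.

\begin{lemma}\label{count}
The number of coupled levels in $W$ is asymptotic to $\varrho D\Delta/\pi$. For
every bounded interval $J$ we have
$\E\mu(J)\to\varrho|J|/\pi=\E\mu_\infty(J)$.
\end{lemma}
\begin{proof}
The sets $\{m:u_m>0\}$ and $\{n:v_n>0\}$ are periodic up to at most one element. Their
densities $\varrho_u,\varrho_v$ satisfy $\varrho_u\varrho_v=\varrho$. Counting $n$ for
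each $m$, we find that the number of coupled levels in $W$ is
\[
\frac{\varrho_v\ell}2\int_W\sum_{m^2<E,\;u_m>0}\frac1{k_m}\,\rmd E+\Or(\sqrt X).
\]
As in \eqref{riem}, the inner sum equals $\varrho_u\pi/2+\Or(k_*^{-1}+X^{-1/4})$, where
$k_*$ is the smallest open wavenumber. Integration between consecutive squares gives
$\int_Wk_*^{-1}\rmd E=\Or(\sqrt\Delta+\Delta X^{-1/4})$. This proves the first claim.

A coupled level in $W$ contributes $|J|/(D\Delta)$ to $\E\mu(J)$, and a level outside
$W$ contributes nothing. The only exceptions are levels within $\Or(1/D)$ of an
endpoint. Each mode has $\Or(\sqrt\ell)$ of these, so their total number is
$\Or(\sqrt{X\ell})=o(D\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Skorokhod's theorem we may assume that \eqref{conv} holds almost surely. Locally
uniform convergence of Herglotz functions implies vague convergence of their
representing measures. So
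\[
\sum w_{mn}\delta_{D(\lambda_{mn}-E)}\to\sum w_j\delta_{p_j}
\]
vaguely. In particular every pole of $Z_\infty$ is a limit of points of $\mu$. Hence
$\liminf\mu(J)\ge\mu_\infty(J)$ for $J=(-R,R)$. By Lemma \ref{count} and dominated
convergence,
\begin{equation}\label{L1}
\E|\mu(J)-\mu_\infty(J)|=\E[\mu(J)-\mu_\infty(J)]+2\,\E[\mu_\infty(J)-\mu(J)]_+\to0 .
\end{equation}
Any subsequence thus has a further subsequence along which, almost surely, for
every $R\in{\mathbb N}$ we eventually have $\mu(J)=\mu_\infty(J)$. Along it, each pole
of $Z_\infty$ is approached by exactly one coupled level, and there are no other
coupled levels in $J$. The weights converge by vague convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
For Neumann conditions apply Theorem \ref{t2} to the corner scatterer, for which every
level is coupled. This gives the Poisson limit.

For the gaps, let $G$ be bounded and continuous. Sum $G$ of the following gap over
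the points of $\mu$ in $(0,1)$. The sum converges in distribution to the corresponding
Poisson sum, and it is uniformly integrable by \eqref{L1}. As in Lemma \ref{count},
its expectation is $(D\Delta)^{-1}$ times the sum over all levels in $W$, up to $o(1)$.
The gap law therefore converges to the Palm gap law of the Poisson process, which
is exponential.

The Dirichlet spectrum is obtained by deleting the levels with $mn=0$. There are
$\Or(\ell\Delta/\sqrt X+\sqrt X)=o(D\Delta)$ of these in $W$, so neither limit changes.

Finally consider the windows $[j^2,(j+1)^2]$ with $X^{1/4}\le j\le\sqrt X-1$. Any
choice among them satisfies \eqref{L}, so the convergence is uniform over them. They
cover all but a vanishing proportion of $[0,X]$ and, by Lemma \ref{weyl}, of its
levels.
\end{proof}

\section{Value distribution of $Z'(E_j)$}\label{s5}

\begin{proposition}\label{palm}
Choose $E_j$ uniformly among the roots in $W$. In the limit \eqref{L},
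\[
\big(D(E_{j+1}-E_j),\,Y_j,\,\tau(E_j),\,\vartheta(E_j)\big)
\]
converges in distribution. The first two entries have the Palm law in Theorem
\ref{t3}. The last two are uniform, and independent of each other and of the first two.
\end{proposition}
\begin{proof}
Work along the subsequences in the proof of Theorem \ref{t2}. Subtract from
$Z(E+z/D)$ its polar terms in $(-R,R)$. What remains is a convergent sequence of
Herglotz functions whose measures vanish on $(-R,R)$. By the Herglotz representation
they continue across this interval and are locally bounded there. So they converge
there too, by Vitali's theorem. Thus $Z(E+z/D)$ and its $z$-derivative converge
locally uniformly away from the poles of $Z_\infty$.

Between consecutive poles each function increases strictly from $-\infty$ to
$+\infty$. Hence the roots converge, and so do the derivatives at the roots.

Let $G$ be a bounded continuous function of the four variables. Let $T$ be its sum
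over the roots with $0<D(E_j-E)<1$. For such roots, $\tau(E_j)$ and $\vartheta(E_j)$
differ from $\tau(E)$ and $\vartheta(E)$ by $o(1)$. By stationarity, $Z_\infty=\kappa$
almost surely has no root at $0$ or $1$. So $T$ converges to the corresponding sum
for $(Z_\infty,\tau,\vartheta)$. Interlacing gives
$|T|\le\|G\|_\infty(1+\mu((0,1)))$, and by \eqref{L1} the expectations converge.

The endpoint estimate of Lemma \ref{count} shows that $\E T$ equals
$(D\Delta)^{-1}\sum_{E_j\in W}G+o(1)$. The limiting roots have intensity
$\varrho/\pi$, again by interlacing. Dividing by the case $G=1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
It remains to compute the law of $Y$. For $\beta>0$,
\begin{equation}\label{int}
\int_{-\infty}^\infty\Big(1-\cos(\zeta/p)\,\rme^{-\beta/p^2}\Big)\rmd p
=\pi\sqrt\beta\,M(\zeta/\sqrt\beta).
\end{equation}
Indeed, both sides tend to $\pi|\zeta|$ as $\beta\to0$, and both have
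$\beta$-derivative $\sqrt{\pi/\beta}\,\rme^{-\zeta^2/4\beta}$. Campbell's formula and
\eqref{int} give
\[
\E\,\rme^{\rmi\zeta Z_\infty(0)-\beta Z_\infty'(0)}=\rme^{-\Phi},\qquad
\Phi:=\sqrt\beta\,M_w(\zeta/\sqrt\beta)\ge|\zeta|,
\]
and
\[
\partial_\beta\Phi=\frac{2\varrho}{\sqrt\beta}\,q_w(\zeta/\sqrt\beta).
\]

Let $N(\kappa)$ be the expected sum of $\rme^{-\beta Z_\infty'(x)}$ over the roots
$x\in(0,1)$ of $Z_\infty(x)=\kappa$. It is continuous in $\kappa$ by dominated
convergence, since the roots move continuously and interlace with the poles.
Substitute $\kappa=Z_\infty(x)$ between the poles and use stationarity. This gives
\[
\int_{-\infty}^\infty N(\kappa)\rme^{\rmi\zeta\kappa}\rmd\kappa
=\E\Big[Z_\infty'(0)\,\rme^{\rmi\zeta Z_\infty(0)-\beta Z_\infty'(0)}\Big]
=(\partial_\beta\Phi)\,\rme^{-\Phi}.
\]
The case $\zeta=0$ shows that $N$ is integrable, and the right side is integrable in
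$\zeta$. So Fourier inversion holds at every $\kappa$. Dividing $N(\kappa)$ by the
intensity $\varrho/\pi$ and putting $\zeta=\sqrt\beta\,\xi$ yields \eqref{lap}.

For $w\equiv1$ and $\kappa=0$, formula \eqref{P} follows because $\rme^{-a\sqrt\beta}$
is the Laplace transform of the density $a(4\pi y^3)^{-1/2}\rme^{-a^2/4y}$.
\end{proof}

\section{Value distribution of the eigenfunctions}\label{s6}

\begin{proof}[Proof of Theorem \ref{t4}]
For the corner scatterer and $m\ge1$, formula \eqref{chan} becomes
\begin{equation}\label{cot}
\frac1D\sum_n\frac{w_{mn}}{\lambda_{mn}-E}=-\frac2{\pi k_m}\cot\pi\ell k_m .
\end{equation}
By \eqref{coef}, $A_j(m)$ is the derivative of \eqref{cot} at $E_j$, divided by $DY_j$.
Hence
\[
A_j(m_0)=\frac{4\,(1+\Or(1/\ell))}{\pi^2(E_j-m_0^2)\,Y_j\sin^2\pi\vartheta(E_j)}.
\]
Also, directly from \eqref{coef},
\[
\frac{2D^2\Delta^2}{\pi^2}\,C_j(\lambda_*)
=\frac2{Y_j\,\pi^2\big(\tau(E_j)-\frac12+o(1)\big)^2}.
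\]
Both limits now follow from Proposition \ref{palm}.

To identify the first density, note that by \eqref{P} we may write
$Y=M(\xi)^2/2\gamma^2$. Here $\gamma$ is a standard normal variable, and $\xi$ is
independent of it with density $\rme^{-\xi^2/4}/2\sqrt\pi$. Thus
$2/(Y\sin^2\phi)=4V/M(\xi)^2$, where $V:=\gamma^2/\sin^2\phi$. The density of $V$ at
$x>0$ is
\[
\frac2\pi\int_0^{\pi/2}\frac{\sin\phi\;\rme^{-\frac x2\sin^2\phi}}{\sqrt{2\pi x}}\,\rmd\phi
=\frac2{\pi^{3/2}x}\,F\big(\sqrt{x/2}\big),
\]
as one sees by taking $\cos\phi$ as the variable. Rescaling by $4/M(\xi)^2$ and
averaging over $\xi$ gives \eqref{Q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t6}]
Condition on $E_j$. By Lemma \ref{weyl}, the distribution function of
$U:=|\lambda-E_j|/\Delta$ is within $\Or(\sqrt X/\Delta)$ of the uniform one on $[0,1]$.
With probability $1-o(1)$ the level $\lambda$ has $m,n\ge1$, and then \eqref{coef} gives
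\[
(c\,C_j(\lambda))^{-1/2}=B_jU,\qquad B_j:=D\Delta\sqrt{Y_j/c}.
\]
These estimates are uniform in $E_j$. So the distribution function of
$(c\,C_j(\lambda))^{-1/2}$ is uniformly within $o(1)$ of
$x\mapsto\E\min(1,x/B_j)$, which is concave on $(0,\infty)$. Any continuous limiting
distribution function is therefore concave there.

Suppose instead that $\eta$ has density $Q$. We have $M(\xi)\ge2/\sqrt\pi$, and
$F(x)=\frac1{2x}+\frac1{4x^3}+\Or(x^{-5})$ as $x\to\infty$. By \eqref{Q}, the density
of $\eta^{-1/2}$ is
\[
2x^{-3}Q(x^{-2})=\alpha_0+\alpha_1x^2+\Or(x^4)\qquad(x\to0),
\]
with $\alpha_0,\alpha_1>0$. For small $x>0$ it exceeds its limit at zero. Its
distribution function is therefore not concave.
\end{proof}

\section{Connections with star graphs}\label{s7}

Formula \eqref{cot} shows why the laws of \cite{KMW} appear. The spectral
determinant of a star graph is a sum of tangents, one for each bond. That of the
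corner scatterer is a weighted sum of cotangents, one for each open mode, together
with a smooth term. A bond thus corresponds to a transverse mode, which carries a
whole sequence of poles. A single unperturbed level corresponds to just one pole of
one tangent. This is the source of the difference between $\sin^2\phi$ and $\phi^2$ in
Theorem \ref{t4}. Lemma \ref{vdc} takes the place of rational independence of the
bond lengths, and it needs no hypothesis because the functions $\sqrt{E-m^2}$ are
linearly independent.

The last condition in \eqref{L} is essential to the proof. For the $r^{\rm th}$ moment,
Proposition \ref{mom} requires $\ell$ to exceed a power of $X$ that grows with $r$.
The argument therefore does not give the limits in Theorems \ref{t1}--\ref{t4} for
fixed $\ell$, or for $\ell$ equal to a fixed power of $X$. For fixed $\ell$ an
arithmetic hypothesis would be necessary, since rational $\ell^2$ leads to unbounded
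mean multiplicity. That case remains open.

\end{document}
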